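\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\cW{\mathcal{W}}
\numberwithin{equation}{section}

\begin{document}

\title{Counting the sumsets modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many subsets of $\Z/p\Z$ have the form $A+A$? Green and Ruzsa showed in 2004 that the answer lies between $cp^2 2^{p/3}$ and $2^{p/3+o(p)}$. We obtain an asymptotic formula. The number is $\big(\Phi\big(\frac{p-\log_2 p}{3}\big)+o(1)\big)p^{8/3}2^{p/3}$, where $\Phi$ is a positive continuous function of period $1$. We also show that almost every sumset is generated by a subset of an arithmetic progression of length about $(p-\log_2p)/3$, together with two further points. The main tool is the regularity method of Green and Morris, applied once to the whole group and once to the two ends of the progression.
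\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sumsets have far more structure than arbitrary sets, and one way to measure this is to count them. Let $p$ be prime, call $S\subset\Z/p\Z$ a \emph{sumset} if $S=A+A$ for some $A\subset \Z/p\Z$, and let $N(p)$ be the number of sumsets. Green and Ruzsa~\cite{GR} proved that
\begin{equation}\label{eq:GR}
p^2\,2^{p/3}\,\ll\, N(p)\,\le\,2^{p/3+o(p)}.
\end{equation}
In the same paper they showed that $\Z/p\Z$ has $2^{p/3+o(p)}$ sum-free subsets, and Sapozhenko~\cite{Sap} later turned that estimate into an asymptotic formula. For sumsets, as far as we know, even the order of magnitude has remained open. An extra difficulty is that one sumset can arise from a great many sets $A$, so it is not enough to count these.

Our main result solves the problem, and shows that the lower bound in~\eqref{eq:GR} is not the truth.

\begin{thm}\label{thm:main}
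There is a continuous function $\Phi\colon\R\to(0,\infty)$ of period $1$ such that, as $p\to\infty$ through the primes,
\[
N(p)\,=\,\bigg(\Phi\Big(\frac{p-\log_2p}{3}\Big)+o(1)\bigg)\,p^{8/3}\,2^{p/3}.
\]
\end{thm}

Two informal examples explain the exponents. In both, $B\subset[0,b]$ is a set with $B+B=[0,2b]$; a positive proportion of the subsets of $[0,b]$ have this property. Write $J=[2b+1,p-1]$ for the rest of the group.

\emph{Example 1.} Add the single point $2b$ to $B$. The sumset then displays a copy of $B$ in $J$. There are about $2^b$ choices for $B$ and $2^{p-2b}$ subsets of $J$, and these balance when $b=p/3+O(1)$. Taking affine images gives about $p^22^{p/3}$ sumsets.

\emph{Example 2.} Add two points $b+a$ and $-a'$, where $a+a'=b+1$. Now $J$ displays the last $a$ entries of $B$, then an empty interval of length $p-3b-2$, and then the first $a'$ entries of $B$. If the empty interval is longer than $\log_2p$ then it can usually be located, and so the sumset remembers $a$. There are about $p2^b$ pairs $(a,B)$, and this balances $2^{p-2b}$ when $b=(p-\log_2p)/3+O(1)$. We gain a factor of $p^{2/3}$.

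The second example is essentially the typical one.

\begin{thm}\label{thm:typical}
There is an absolute constant $c>0$ such that the following holds for every $\omega\ge1$. All but a proportion $O(2^{-c\omega})+o(1)$ of the sumsets in $\Z/p\Z$ can be written as $A+A$, where all but two elements of $A$ lie in an arithmetic progression whose length is within $\omega$ of $(p-\log_2p)/3$.
\end{thm}

We obtain $\Phi$ as a uniform limit of series. We do not have a closed form for it, and we do not prove that it is non-constant.

\medskip
\textsc{Prior work.} The idea of bounding a family of sumsets in two ways, through $A$ and through the complement of $A+A$, is due to Green and Ruzsa~\cite{GR}. Sargsyan~\cite{Sar} extended their estimate to other abelian groups, and Alon, Granville and Ubis~\cite{AGU} treated sums of two different large sets. These results allow an error $o(|G|)$ in the exponent. An asymptotic formula is known for $\mathbb F_2^n$, by work of Alon and Zamir~\cite{AZ}.

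Our basic tool comes from Green and Morris~\cite{GM}. They combined a regularity lemma with Pollard's theorem to place almost all of a set inside one of a few containers, each at most about half as large as the sumset. They used this to count sets with small sumset, and to estimate how many sums a random set misses. The plan of first finding a rough structure and then counting near it follows the proofs of the Cameron--Erd\H{o}s conjecture and its modular version~\cite{G,Sap}. The observation that the sumset of a random subset of an interval is decided near the two ends was exploited by Martin and O'Bryant~\cite{MO}.

In Section~\ref{sec:cont} we construct the containers, and in Section~\ref{sec:rough} we use them to find the rough shape of $A$. Section~\ref{sec:ends} contains the key estimate, for which the containers are applied again at a scale that may be as small as a large constant. We prove Theorem~\ref{thm:typical}, subject to the lower bound in Theorem~\ref{thm:main}, in Section~\ref{sec:count}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:asymp}.

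\medskip
\textsc{Notation.} The prime $p$ is always large, logarithms are to base $2$, and $H$ is the binary entropy function. Intervals consist of integers unless they lie in $\R/\Z$, and we identify them with their images modulo $p$. Implied constants are absolute unless indicated otherwise. Put
\[
\beta:=\frac{p-\log p}{3},\qquad Q:=p^{2/3}2^{p/3}=p\,2^{\beta}=2^{p-2\beta}.
\]
We shall often use the inequality $\min(X,Y)\le X^{2/3}Y^{1/3}$, and its companion
\begin{equation}\label{eq:minsum}
\sum_{b\in\Z}\min\big(X2^b,\,Y4^{-b}\big)\,\ll\,X^{2/3}Y^{1/3},
\end{equation}
which follows by summing two geometric series.

\section{Containers for a set and for its sumset}\label{sec:cont}

The following proposition approximates $A$ from above and $A+A$ from below. Parts (a) and (b) are implicit in~\cite[Section 3]{GM}. Part (c) adds a description of the extremal case.

\begin{prop}\label{prop:cont}
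For every $\eta>0$ there is $\gamma\in(0,\eta)$ such that the following holds whenever $0<\eps<\gamma$ and $p>p_0(\eps,\eta)$. There is a family of at most $2^{\eps p}$ pairs $(C,V)$ of subsets of $\Z/p\Z$ such that:
\begin{enumerate}
\item[(a)] for every $A\subset\Z/p\Z$, some pair satisfies $|A\setminus C|\le\eps p$ and $|V\setminus(A+A)|\le\eps p$;
\item[(b)] every pair satisfies $|V|\ge\min(2|C|,p)-\eps p$;
\item[(c)] if $p/4\le|C|\le2p/5$ and $|V|\le2|C|+\gamma p$, then $|C\triangle P|\le\eta p$ for some arithmetic progression $P$.
\end{enumerate}
\end{prop}

We need three known results. For $i\in\Z/q\Z$, let $I_i$ be the set of $x\in\Z/p\Z$ for which $x/p$ lies in the arc $[i/q,(i+1)/q]$ of $\R/\Z$.

\begin{thm}[Green and Morris {\cite[Theorem 2.1]{GM}}]\label{thm:GM}
For every $\eps>0$ there is $\delta>0$ with the following property. If $p>p_0(\eps)$ and $A\subset\Z/p\Z$, then there are $\lambda\ne0$ and a prime $q$ with $\eps^{-10}\le q\le p^{1-\delta}$ such that the sets $A_i=\lambda A\cap I_i$ satisfy
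\[
\min(|A_i|,|A_j|)\le\eps p/q\qquad\text{or}\qquad|A_i+A_j|\ge(2-\eps)p/q
\]
for all but at most $\eps q^2$ pairs $(i,j)$.
\end{thm}

\begin{lemma}[Pollard~\cite{Pol}; see {\cite[Lemma 3.2]{GM}}]\label{lem:pollard}
Let $\alpha>0$, let $q>16/\alpha^2$ be prime and let $T\subset\Z/q\Z$. At least $\min(2|T|,q)-\alpha q$ residues can be written as $i+j$, with $i,j\in T$, in at least $\alpha^2q/8$ ways.
\end{lemma}

The third is a special case of the second form of Tao's inverse theorem. Here $\mu$ is Lebesgue measure on $\R/\Z$.

\begin{thm}[Tao~\cite{Tao}]\label{thm:tao}
For every $\eta>0$ there is $\rho>0$ such that the following holds. Let $E\subset\R/\Z$ be measurable, with $\eta\le\mu(E)\le(1-\eta)/2$ and
\[
\mu\big(\{1_E*1_E\ge\rho\}\big)\le2\mu(E)+\rho .
\]
Then there are a non-zero integer $r$ and an arc $I$ such that $E$ differs from $\{\theta:r\theta\in I\}$ by a set of measure at most $\eta$.
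\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
Assume that $\eta\le1/10$. Let $\rho$ be given by Theorem~\ref{thm:tao} for $\eta/2$, and set $\gamma=\min(\rho,\eta)/2$, $\kappa=\eps^2/32$ and $\eps'=\kappa\eps/10$. Given $A$, apply Theorem~\ref{thm:GM} with $\eps'$, and note that $q=o(p)$. Let $T=\{i:|A_i|>\eps'p/q\}$. Let $D$ be the set of sums $i+j$ with $i,j\in T$ and $|A_i+A_j|\ge(2-\eps')p/q$. Define
\[
C=\lambda^{-1}\bigcup_{i\in T}I_i,\qquad V=\lambda^{-1}\bigcup_{t\in D}(I_t\cup I_{t+1}).
\]
Our family consists of the pairs that arise in this way. Each is determined by $(\lambda,q,T,D)$, so there are $2^{o(p)}$ of them.

Clearly $|A\setminus C|\le\eps'p$. Since $A_i+A_j\subset I_{i+j}\cup I_{i+j+1}$, we also have $|V\setminus(A+A)|\le\eps'p+O(q)$. This proves (a).

Let $R(t)$ be the number of $(i,j)\in T^2$ with $i+j=t$. At most $\eps'q/\kappa=\eps q/10$ residues with $R(t)\ge\kappa q$ lie outside $D$. Hence (b) follows from Lemma~\ref{lem:pollard} with $\alpha=\eps/2$.

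For (c), let $E$ be the union of the arcs $[i/q,(i+1)/q]$ with $i\in T$, so that $\mu(E)=|C|/p+o(1)$. On the arc $[t/q,(t+1)/q]$, the function $1_E*1_E$ is a convex combination of $R(t)/q$ and $R(t-1)/q$. As $\kappa\le\rho$, it follows that
\[
\mu\big(\{1_E*1_E\ge\rho\}\big)\le|V|/p+\eps/5+o(1)\le2\mu(E)+\rho .
\]
So $\mu(E\triangle E')\le\eta/2$ for some $E'=\{\theta:r\theta\in I\}$, where necessarily $0.19\le\mu(I)\le0.46$. Since $E$ is a union of at most $q$ arcs,
\[
\frac{q}{\pi|r|}\ge|\widehat{1_E}(r)|\ge\frac{\sin\pi\mu(I)}{\pi}-\frac\eta2>\frac1{10}.
\]
Thus $0<|r|\le4q<p$. The set $E\triangle E'$ is therefore a union of $O(q)$ arcs, and it contains at most $\eta p/2+O(q)$ of the points $x/p$. We may take $P=\{x:r\lambda x/p\in I\}$.
\end{proof}

We shall also need a version for the integers.

\begin{cor}\label{cor:int}
Let $\eps>0$ and $h>h_0(\eps)$. There is a family of at most $2^{\eps h}$ pairs $(C,V)$, each with $C\subset[0,h/2)$, $V\subset[0,h)$ and $|V|\ge2|C|-\eps h$, such that for every $X\subset[0,h/2)$ some pair satisfies $|X\setminus C|\le\eps h$ and $|V\setminus(X+X)|\le\eps h$.
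\end{cor}

\begin{proof}
We may assume that $\eps$ is small. Apply parts (a) and (b) of Proposition~\ref{prop:cont} with $\eps/8$ and a prime between $2h$ and $4h$. Keep the pairs that serve some $X\subset[0,h/2)$, and intersect $C$ with $[0,h/2)$ and $V$ with $[0,h)$. This removes at most $\eps h/2$ elements of $V$.
\end{proof}

\section{The rough shape of a typical sumset}\label{sec:rough}

In this section we show that almost every sumset comes from a subset of a progression together with at most three further points.

\begin{defn}
A \emph{configuration} $(B,a,a',Z)$ consists of a set of integers $B$ with least element $0$ and greatest element $b$, positive integers $a$ and $a'$, and a set $Z\subset\Z/p\Z$ with $|Z|\le1$. Its \emph{depth} is the least $h\ge0$ such that $[h,2b-h]\subset B+B$. We require that
\[
p/4\le b\le2p/5\qquad\text{and}\qquad a,a'\le b-2h.
\]
The \emph{sumset of the configuration} is $S=A+A\subset\Z/p\Z$, where $A=B\cup\{b+a,-a'\}\cup Z$. We write
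\[
J=[2b+1,p-1],\qquad \ell=|J|=p-2b-1,\qquad d=a+a'-b-1 .
\]
The configuration is \emph{standard} if $Z=\emptyset$ and $\max(a,a')+d\le\ell$.
\end{defn}

The reflection $t\mapsto b-t$ sends $(B,a,a',Z)$ to $(b-B,a',a,b-Z)$, and $S$ to $2b-S$. It preserves $b$, $h$, $d$ and the property of being standard. We call a family of sets \emph{negligible} if it has at most $2^{(1/3-c)p}$ members, for some $c>0$ independent of $p$. The affine images of a negligible family again form a negligible family.

\begin{prop}\label{prop:rough}
Fix $\delta>0$. Apart from a negligible family, every sumset is an affine image of the sumset of a configuration in which
\[
|b-p/3|\le\delta p,\qquad h\le\delta p,\qquad a,a'\le p/4,
\]
and any element of $Z$ is within $p/9$ of $2p/3$.
\end{prop}

We first record some simple estimates. The last two will be used together several times, to show that covering an interval twice is expensive: either $B$ is atypical, or the sumset is.

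\begin{lemma}\label{lem:prob}
Let $b<p$, and let $B$ be a uniformly random subset of $[0,b]$.
\begin{enumerate}
\item[(a)] For $0\le s\le b$, each of $s$ and $2b-s$ is missing from $B+B$ with probability at most $(3/4)^{s/2}$.
\item[(b)] Let $z\ne z'$ in $\Z/p\Z$, and let $W\subset(z+[0,b])\cap(z'+[0,b])$. The probability that $(z+B)\cup(z'+B)$ contains fewer than $0.6|W|$ elements of $W$ is at most $2^{-|W|/100}$.
\item[(c)] The proportion of subsets of a finite set $W$ that have at least $0.6|W|$ elements is at most $2^{-|W|/100}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), consider the disjoint pairs $\{i,s-i\}$ with $i<s/2$. In (b), the number of covered elements has mean $3|W|/4$. Changing one entry of $B$ changes this number by at most $c_i\in\{0,1,2\}$, where $\sum c_i=2|W|$. The bounded differences inequality gives the bound $\exp(-2(0.15|W|)^2/4|W|)$, which suffices. Part (c) is Hoeffding's inequality.
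\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
Assume that $\delta$ is small and put $\delta_2=\delta/10$. Choose $\delta_1$ sufficiently small in terms of $\delta_2$, and then $\eta$ sufficiently small in terms of $\delta_1$. Take $\gamma$ from Proposition~\ref{prop:cont}, and let $\eps$ be sufficiently small in terms of $\gamma$.

The sets $A$ served by a pair $(C,V)$ have at most
\[
2^{H(\eps)p}\min\big(2^{|C|},2^{p-|V|}\big)
\]
different sumsets. After discarding a negligible family, we may therefore assume that $|C|\ge(1-\gamma)p/3$ and $|V|\le(2+\gamma)p/3$. Then $|V|\le2|C|+\gamma p$, and part (b) of the proposition gives $|C|\le(1/3+\gamma)p$. By part (c), after applying an affine map we have $|A\setminus I|\le5\eta p$, where $I=[0,p/3]$.

Call an interval of length $\lceil\delta_2p\rceil$ inside $(2p/3,p)$ a \emph{window}. At most $2^{H(5\eta)p}$ sets $A$ share the same $A\cap I$. By Lemma~\ref{lem:prob}(a) and (b), we may thus discard a negligible family of sets $A$ and assume the following.
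\begin{enumerate}
\item[(i)] If any two elements are deleted from $A\cap I$, the sumset of what remains contains $[\delta_1p,\,2p/3-\delta_1p]$.
\item[(ii)] If a window lies in both $z+I$ and $z'+I$ for distinct $z,z'\in A$, then $A+A$ has density at least $0.6$ on it.
\end{enumerate}
By (i), the set $A+A$ is determined by its restriction to an interval of length $(1/3+2\delta_1)p+O(1)$. By Lemma~\ref{lem:prob}(c), such sets with density at least $0.6$ on some window form a negligible family, which we discard. Now no window lies in two of the translates $z+I$ with $z\in A$. Consequently $A$ has at most one element in each of the three intervals
\[
[p/3+2\delta_2p,\ 2p/3],\qquad[2p/3,\ p-2\delta_2p],\qquad[17p/30,\ 23p/30].
\]

Let $Z$ be the part of $A$ in the third interval, and lift $A\setminus Z$ to a set of integers in $(-7p/30,17p/30)$. Remove its least and greatest elements. What remains lies in $[-2\delta_2p,\,p/3+2\delta_2p]$, and by (i) its sumset contains $[\delta_1p,\,2p/3-\delta_1p]$. Translate so that the least remaining element is $0$, and call the remaining set $B$. The two removed elements become $-a'$ and $b+a$, and all the stated inequalities hold.
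\end{proof}

\section{The two ends of the progression}\label{sec:ends}

A set $B$ of large depth is rare, but it leaves more room for $S$ to vary near $0$ and $2b$. To first order these effects cancel: emptying $s$ positions at an end of $B$ divides the number of choices for $B$ by $2^s$, and frees $2s$ positions of $S$. The next lemma shows that there is always an exponential saving beyond this exchange.

\begin{lemma}\label{lem:ends}
There is an absolute constant $c_0\in(0,1)$ such that the following holds. The configurations with given $b$ and $h$ can be divided into classes, indexed by the integers $\sigma$ with $|\sigma|\le2h$, so that within class $\sigma$:
\begin{enumerate}
\item[(a)] for each $(a,a')$ there are $\ll2^{b-\sigma-c_0h}$ possibilities for $B$;
\item[(b)] there are, in total, $\ll2^{2\sigma-c_0h}$ possibilities for $S\cap[0,2b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
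Let $\eps$ be a small absolute constant. We write $\eps'$ for quantities that tend to $0$ with $\eps$. If $h$ is bounded then the single class $\sigma=0$ will do, so assume that $h$ is large. By the minimality of $h$, one of $h-1$ and $2b-h+1$ is missing from $B+B$. By reflection it is enough to treat the case $h-1\notin B+B$.

Apply Corollary~\ref{cor:int} to $B\cap[0,h/2)$ and to $(b-B)\cap[0,h/2)$, obtaining pairs $(C,V)$ and $(C',V')$. Fix these pairs and put $s=h-|C|-|C'|$. Choosing the two ends of $B$ from the containers, and the rest freely, gives at most
\begin{equation}\label{eq:Bcount}
2^{b-s+\eps'h}
\end{equation}
possibilities for $B$. The set $S$ contains $[h,2b-h]$, and all but $\eps h$ elements of each of $V$ and $2b-V'$. So the number of possibilities for $S\cap[0,2b]$ is at most
\begin{equation}\label{eq:Scount}
2^{h-2|C|}\cdot2^{h-2|C'|}\cdot2^{\eps'h}=2^{2s+\eps'h}.
\end{equation}
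Let $W=[h/2,h)$ and $\kappa=10^{-4}$. We split into three cases, in each of which one of these bounds improves by a factor $2^{-\kappa h}$.

\emph{Case 1: $|C|\ge h/1000$.} For $i\in C$, the set $B$ does not contain both $i$ and $h-1-i$. For all but at most one such $i$ we have $h-1-i\in W$, and the entries of $B$ in $W$ were chosen freely. So \eqref{eq:Bcount} improves by a factor $(3/4)^{|C|-1}$.

\emph{Case 2: $|C|<h/1000$ and $|S\cap W|\ge0.6|W|$.} By Lemma~\ref{lem:prob}(c), there are at most $2^{h-|W|/100}\le2^{h-2|C|-\kappa h}$ possibilities for $S\cap[0,h)$. This improves \eqref{eq:Scount}.

\emph{Case 3: $|C|<h/1000$ and $|S\cap W|<0.6|W|$.} Since $0$ and $-a'$ belong to $A$, we have $B\cup(B-a')\subset S$. So $B$ lies in the event of Lemma~\ref{lem:prob}(b), with $z=0$ and $z'=-a'$. This event depends only on the entries of $B$ in $W\cup(W+a')$. As $a'\le b-2h$, these lie in $[h/2,b-h]$ and were chosen freely. So for each $a'$, the bound \eqref{eq:Bcount} improves by a factor $2^{-|W|/100}$.

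Put $\sigma=\lfloor s+\kappa h/2\rfloor$ in Cases 1 and 3, and $\sigma=\lfloor s-\kappa h/4\rfloor$ in Case 2. In every case the two counts are
\[
\ll2^{b-\sigma-\kappa h/4+\eps'h}\qquad\text{and}\qquad\ll2^{2\sigma-\kappa h/4+\eps'h}.
\]
There are at most $3\cdot2^{2\eps h}$ choices for the two pairs and the case. Merging those with the same $\sigma$ proves the lemma with $c_0=\kappa/8$.
\end{proof}

\section{Counting the sumsets of configurations}\label{sec:count}

We now prove two propositions, which together give $N(p)\ll p^2Q$.

\begin{prop}\label{prop:standard}
There is an absolute constant $c>0$ such that the standard configurations with given $b$, $h$ and $d$ have
\[
\ll\,2^{-c(h+|d|+|b-\beta|)}\,Q
\]
different sumsets.
\end{prop}

\begin{prop}\label{prop:reduce}
All but $O\big(p^2(\log p)^22^{p/3}\big)$ sumsets are affine images of sumsets of standard configurations.
\end{prop}

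Theorem~\ref{thm:typical} follows by summing the first bound over $|b+1-\beta|>\omega$ and over all $h$ and $d$, multiplying by the number of affine maps, and comparing with Theorem~\ref{thm:main}.

\begin{proof}[Proof of Proposition~\ref{prop:standard}]
Fix a class $\sigma$ from Lemma~\ref{lem:ends}. Let $X$ be the number of sumsets it contributes, and put $u=b-\beta-\sigma$. Since $a$ determines $a'$, counting configurations gives
\begin{equation}\label{eq:first}
X\ll p\,2^{b-\sigma-c_0h}=2^{u-c_0h}Q.
\end{equation}
Choosing $S\cap[0,2b]$ and then $S\cap J$ gives
\begin{equation}\label{eq:second}
X\ll2^{2\sigma-c_0h}\,2^{\ell}\ll2^{-2u-c_0h}Q.
\end{equation}
Hence $X\ll2^{-|u|-c_0h}Q$, and in particular
\begin{equation}\label{eq:two}
X\ll2^{-c_0h}Q\qquad\text{and}\qquad X\ll2^{2h-|b-\beta|}Q.
\end{equation}

It remains to obtain decay in $|d|$. Write $x=b+a$ and $y=-a'$. Apart from the points $2x$, $x+y$ and $2y$, the set $S\cap J$ is made up of $(x+B)\cap J$, which lies among the first $a$ elements of $J$, and $(y+B)\cap J$, which lies among the last $a'$.

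Suppose that $d<0$. Given $a$, there are at most $2^{a+a'}=2^{b+d+1}$ possibilities for $S\cap J$. Thus $X\ll p\,2^{b+d+2\sigma}=2^{u+d+3\sigma}Q$. Combining this with \eqref{eq:second}, with weights $2/3$ and $1/3$, gives $X\ll2^{4h-2|d|/3}Q$.

Suppose that $d\ge0$. Then $d$ entries of $B$ are displayed twice: for $1\le i\le d$,
\[
2b+i\in x+B\iff b-a+i\in B\iff p-d-1+i\in y+B.
\]
As the configuration is standard, $y+B$ misses the first $d$ elements of $J$ and $x+B$ misses the last $d$. These two blocks are disjoint, because $2d\le a+d\le\ell$. So the restrictions of $S$ to the two blocks agree in all but at most three places. This improves \eqref{eq:second} by a factor $(d+1)^32^{-d}$, and combining the result with \eqref{eq:first} gives $X\ll(d+1)2^{-d/3}Q$.

In both cases $X\ll2^{4h-|d|/4}Q$. Take the geometric mean of this bound and the two in \eqref{eq:two}, giving weight $1-c_0/10$ to the bound $2^{-c_0h}Q$ and weight $c_0/20$ to each of the others. Summing over the $4h+1$ values of $\sigma$ completes the proof.
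\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Apply Proposition~\ref{prop:rough} with $\delta=10^{-7}$, and consider the resulting configurations. We may discard $O((\log p)^22^{p/3})$ of their sumsets. Put $K=\lceil2000(h+\log p)\rceil$, so that $K\le p/1000$. We claim that we may assume the following.
\begin{enumerate}
\item[(i)] $|\ell-b|\le K$.
\item[(ii)] No interval $W\subset J$ of length $K$ lies in two of the translates $z+[0,b]$ with $z\in\{b+a,-a'\}\cup Z$.
\end{enumerate}
Indeed, for given $b$ and $h$ there are at most $p^32^{b+1}$ configurations and at most $2^{\ell+2h}$ sumsets. If (i) fails, then $b$ or $\ell$ is less than $(p-K)/3$. Suppose that (ii) fails. By Lemma~\ref{lem:prob}, there are $\ll p^42^{b-K/100}$ such configurations with $|S\cap W|<0.6K$, and at most $p\,2^{\ell+2h-K/100}$ such sumsets with $|S\cap W|\ge0.6K$. Using $\min(X,Y)\le X^{2/3}Y^{1/3}$, we see that the failure of (i) or (ii) accounts for $\ll p^32^{p/3+2h-K/300}$ sumsets. The sum of this over $b$ and $h$ is $O(2^{p/3})$, which proves the claim.

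If $Z=\emptyset$, then (ii) gives $a+a'<\ell+K$. So $d\le2K$ by (i), and the configuration is standard.

Now suppose that $Z=\{z\}$, with $|z-2p/3|\le p/9$. Put
\[
e=z-2b,\qquad e'=p-b-z,\qquad\text{so that}\qquad e+e'=\ell-b+1 .
\]
The interval $z+[0,b]$ contains all of $J$ except its first $\max(e-1,0)$ and last $\max(e'-1,0)$ elements, and so contains at least $p/5$ elements of $J$. By (ii),
\begin{equation}\label{eq:ae}
a<\max(e,0)+K,\qquad a'<\max(e',0)+K .
\end{equation}

If $e,e'\le10K$, then (i) and \eqref{eq:ae} leave $O(K^3)$ choices for $(a,a',z)$, given $b$ and $h$. By Lemma~\ref{lem:ends} and \eqref{eq:minsum}, the number of sumsets arising in this way is
\[
\ll\sum_{h}\sum_{|\sigma|\le2h}2^{-c_0h}\sum_b\min\big(K^32^{b-\sigma},\,2^{p-2b+2\sigma}\big)\ll(\log p)^22^{p/3}.
\]
We discard these.

Reflection interchanges $e$ and $e'$, so in the remaining case we may assume that $e>10K$. Then $e'\le-9K$ and $a'<K$. We absorb the point $-a'$ into $B$ and let $z$ take its place. That is, we write $A+a'=B_*\cup\{b_*+a,\,-a'_*\}$, where
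\[
B_*=\{0\}\cup(B+a'),\qquad b_*=b+a',\qquad a'_*=p-z-a'.
\]
The new parameters satisfy $h_*\le h+2a'\le3K$ and $d_*=a+e'-2a'-1\le2K$, the latter by (i) and \eqref{eq:ae}. Moreover
\[
b_*-a'_*=2a'-e'\ge9K,\qquad\ell_*-a'_*=e-1-a'\ge9K,
\]
and both $b_*-a$ and $\ell_*-a$ exceed $p/20$. So $(B_*,a,a'_*,\emptyset)$ is a standard configuration, and its sumset is a translate of $S$.
\end{proof}

\section{The asymptotic formula}\label{sec:asymp}

In the critical range there are about as many configurations as there are subsets of $J$, so different configurations often have the same sumset. We therefore change our point of view, and estimate the probability that a random set is a sumset.

\medskip
\textsc{Removing the affine maps.} Let $L=\lfloor0.335p\rfloor$. For $2\le n\le L$, let $\cW_n$ be the family of the $2^{n-2}$ sets $S\subset\Z/p\Z$ whose complement lies in $[1,n]$ and contains $1$ and $n$. Let $\cW$ be the union of these disjoint families, and let $M$ be the number of sumsets in $\cW$.

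\begin{lemma}\label{lem:twoAP}
Two arithmetic progressions of length $L$ in $\Z/p\Z$, whose differences are not equal up to sign, have at most $0.325p$ common elements.
\end{lemma}

\begin{proof}
We may assume that $P$ is an interval and that $P'$ has difference $r$, where $2\le r<p/2$. Let $t$ be the least positive integer with $tr>p/20$. Then $tr<p/2$ and $t\le p/40+1$. If $|P\cap P'|\ge L-p/100$, then
\[
\max(L-tr,0)=|P\cap(P+tr)|\ge|P'\cap(P'+tr)|-p/50\ge L-t-p/50 .
\]
This is impossible, since the right-hand side is positive and $tr-t\ge tr/2>p/40$.
\end{proof}

Call a set \emph{ambiguous} if its complement lies in two such progressions. By the lemma, the ambiguous sets form a negligible family. Any other set whose complement lies in a progression of length $L$ is carried into $\cW$ by exactly two affine maps. By Propositions~\ref{prop:standard} and~\ref{prop:reduce}, all but $o(p^2Q)$ sumsets are of this kind. Affine images of sumsets are sumsets, so double counting gives
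\begin{equation}\label{eq:NM}
N(p)=\tfrac12p(p-1)M+o(p^2Q).
\end{equation}

\medskip
\textsc{A local version of the problem.} Fix a large integer $\omega$. Say that $S\in\cW_n$ is \emph{admissible} if it is a translate of
\begin{equation}\label{eq:adm}
(A+A)\cup[\omega^2,\,2b-\omega^2],\qquad A=B\cup\{b+a,-a'\},
\end{equation}
for some $\{0,b\}\subset B\subset[0,b]$ and $a,a'\ge1$ with
\[
|a+a'-b|\le\omega\qquad\text{and}\qquad|p-n-2b|\le\omega .
\]
Let $M_\omega$ be the number of admissible sets in $\cW$.

\begin{lemma}\label{lem:approx}
We have $|M-M_\omega|\le(\eps_\omega+o(1))Q$, where $\eps_\omega\to0$ as $\omega\to\infty$.
\end{lemma}

\begin{proof}
If the set \eqref{eq:adm} is not a sumset, then $B+B$ does not contain $[\omega^2,2b-\omega^2]$. By Lemma~\ref{lem:prob}(a), the number of admissible sets in $\cW_n$ that are not sumsets is therefore
\[
\ll\min\big(2^n,\ \theta p\,2^{(p-n)/2}\big),\qquad\text{where }\theta=\omega\,2^{\omega/2}(3/4)^{\omega^2/2}.
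\]
The sum of this over $n$ is $\ll\theta^{2/3}Q$, by \eqref{eq:minsum}.

Conversely, by Propositions~\ref{prop:standard} and~\ref{prop:reduce} and the double counting above, all but $(O(2^{-c\omega/10})+o(1))Q$ of the sumsets in $\cW$ are unambiguous affine images of the sumset of a standard configuration with $h,|d|,|b-\beta|\le\omega/10$. Let $S\in\cW_n$ be such a set. The affine map has multiplier $\pm1$, so after reflecting the configuration we may take it to be a translation. In particular $n\le\ell+2h$. If also $n\ge p-2\beta-\omega/2$, then $|p-n-2b|\le\omega$ and $S$ is admissible. The smaller values of $n$ account for at most $2^{-\omega/2}Q$ sets.
\end{proof}

We count the admissible sets by Poisson approximation, in the following form due to Arratia, Goldstein and Gordon~\cite[Theorem 1]{AGG}. Let $(Y_i)$ be finitely many indicator variables. Suppose that each $Y_i$ is independent of $(Y_j)_{j\notin D_i}$, where $i\in D_i$. Then
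\begin{equation}\label{eq:AGG}
\Big|\mathbb P\Big(\sum_iY_i=0\Big)-e^{-\sum_i\mathbb EY_i}\Big|\le\sum_i\sum_{j\in D_i}\mathbb EY_i\,\mathbb EY_j+\sum_i\sum_{j\in D_i\setminus\{i\}}\mathbb EY_iY_j .
\end{equation}

\begin{lemma}\label{lem:poisson}
There are bounded non-negative random variables $\Lambda_0$ and $\Lambda_1$, depending only on $\omega$, with the following property. Write $p-n=2m+\nu$ with $\nu\in\{0,1\}$. Then the proportion of $\cW_n$ that is admissible is
\[
F_\nu\big(8^{m-\beta}\big)+o(1),\qquad\text{where}\quad F_\nu(u)=1-\mathbb E\,e^{-u\Lambda_\nu},
\]
uniformly for $m-\beta$ in any bounded range. Moreover $\Lambda_1\ge c_1$ for an absolute constant $c_1>0$.
\end{lemma}

\begin{proof}
In this proof, implied constants may depend on $\omega$ and on the range of $m-\beta$, while $R$ is a large constant depending only on $\omega$. Regard a uniformly random $S\in\cW_n$ as a binary word of length $n$. Put $g_0=p-3m$, so that
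\[
g_0=\log p+O(1)\qquad\text{and}\qquad p\,2^{-g_0}=8^{m-\beta}.
\]
Call $t\in[1,n]$ \emph{generic} if it is at distance at least $(\log p)^2$ from $0$, $n/2$ and $n$.

Suppose that $S$ is admissible, and write the translation so that it carries $J$ to $s+[1,\ell]$. The complement of $S$ contains $1$ and $n$, and $|n-\ell|\le\omega+1$, so $|s|\le\omega^2+\omega+2$. Put $t=s+a$. The choices of $(A,s)$ for which $t$ is not generic number $O((\log p)^22^m)=o(2^n)$, and we ignore them.

Let $x=b+a$ and $y=-a'$. For generic $t$, the point $x+y$ and one of $2x,2y$ lie in $[\omega^2,2b-\omega^2]$. With $g=\ell-a-a'$, the remaining point occupies the position
\begin{equation}\label{eq:tstar}
2t-s\quad\text{if }t<n/2,\qquad\qquad 2(t+g)-\ell+1-s\quad\text{if }t>n/2,
\end{equation}
which is at distance $\gg(\log p)^2$ from $1$, $t$ and $n$. Since $0,b\in B$, the positions $t+1,\dots,t+g$ form a maximal run of zeros, and $|g-g_0|\le R$. We say that this run \emph{witnesses} admissibility.

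We claim that whether a given maximal run, with $t$ generic, is a witness depends only on $\nu$, on $g-g_0$, on whether $t<n/2$, and on the following letters:
\begin{enumerate}
\item[(i)] the first $R$ and the last $R$ letters of the word;
\item[(ii)] the $R$ letters on each side of the run;
\item[(iii)] the letters within distance $R$ of $2t$ if $t<n/2$, or of $2(t+g)-n$ if $t>n/2$.
\end{enumerate}
To see this, try each of the boundedly many values of $s$ and $b-m$. These determine $a$ and $a'$, and
\[
n-\ell=2(b-m)+1-\nu,\qquad a+a'-b=-3(b-m)-1-(g-g_0).
\]
The part of $J$ before the run prescribes the last $a$ entries of $B$, and the part after the run prescribes the first $a'$ entries. Boundedly many entries, all close to position $a'$, are prescribed twice or not at all. The set \eqref{eq:adm} is the required translate of $S$ precisely when three conditions hold. First, entries prescribed twice must be consistent, which is a condition on (i). Second, the letter at \eqref{eq:tstar} must be $1$, which is a condition on (iii); we may then take the corresponding entry of $B$ to be $1$. Third, for some choice of the unprescribed entries, $A+A$ must be correct on $[0,\omega^2)$ and on $(2b-\omega^2,2b]$. This involves only the first and last $\omega^2$ entries of $B$, which are read from (ii), and the entries within bounded distance of $a'$, which are read from (i) or are unprescribed. The claim follows.

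Now condition on the letters in (i). For generic $t$ and $|j|\le R$, let $Y_{t,j}$ indicate that $t+1,\dots,t+g_0+j$ is a maximal run of zeros and a witness. By the claim, $\mathbb EY_{t,j}$ equals $2^{-g_0}\pi_j^-$ for $t<n/2$ and $2^{-g_0}\pi_j^+$ for $t>n/2$. Here the numbers $\pi_j^\pm\le2^R$ depend only on $\omega$, $\nu$, $j$ and the letters in (i). Since $n\sim p/3$,
\[
\sum_{t,j}\mathbb EY_{t,j}=8^{m-\beta}\Lambda_\nu+o(1),\qquad\text{where}\quad\Lambda_\nu:=\frac16\sum_{|j|\le R}(\pi_j^-+\pi_j^+).
\]
Each $Y_{t,j}$ depends on $O(\log p)$ letters, and shares a letter with $O((\log p)^2)$ of the other indicators. Distinct maximal runs are disjoint, so two distinct indicators are both $1$ with probability $O(p^{-2})$. The right-hand side of \eqref{eq:AGG} is therefore $O((\log p)^2/p)$. Averaging over the letters in (i) gives the stated formula.

Finally let $\nu=1$, and take $b=m$, $s=0$ and $g=g_0-2$. Then $n=\ell$, and every entry of $B$ is prescribed exactly once. Whatever the letters in (i), the run is a witness if the letter at \eqref{eq:tstar} is $1$ and $B+B$ contains $[0,\omega^2)$ and $(2b-\omega^2,2b]$. The probability of this is bounded below independently of $\omega$. Indeed, we may require the first and last $101$ entries of $B$ to be $1$, and then use the bound in Lemma~\ref{lem:prob}(a) for the remaining sums. Hence $\Lambda_1\ge c_1$.
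\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For real $v$, define
\[
\Phi_\omega(v)=\sum_{m\in\Z}\ \sum_{\nu\in\{0,1\}}2^{-\nu-3}\,4^{v-m}F_\nu\big(8^{m-v}\big).
\]
Since $F_\nu(u)\ll_\omega\min(1,u)$, the series converges locally uniformly. So $\Phi_\omega$ is continuous and has period $1$. The term with $m=\lceil v\rceil$ and $\nu=1$ shows that $\Phi_\omega\ge2^{-6}(1-e^{-c_1})$.

With $p-n=2m+\nu$ we have $|\cW_n|=2^{-\nu-2}4^{\beta-m}Q$. The number of admissible sets in $\cW_n$ is $\ll_\omega\min(2^n,p\,2^m)\le2^{-|m-\beta|}Q$. We may therefore sum Lemma~\ref{lem:poisson} over $n$, and obtain $M_\omega=(2\Phi_\omega(\beta)+o(1))Q$. By \eqref{eq:NM} and Lemma~\ref{lem:approx},
\begin{equation}\label{eq:final}
\limsup_{p\to\infty}\bigg|\frac{N(p)}{p^2Q}-\Phi_\omega(\beta)\bigg|\le\eps_\omega .
\end{equation}

For $p\equiv1\pmod3$ we have $\beta\equiv(1-\log p)/3\pmod1$. The ratio of consecutive such primes tends to $1$, so every point of $\R/\Z$ is a limit point of these values of $\beta$. It follows from \eqref{eq:final} and continuity that $\|\Phi_\omega-\Phi_{\omega'}\|_\infty\le\eps_\omega+\eps_{\omega'}$. Hence $\Phi_\omega$ converges uniformly to a positive continuous function $\Phi$ of period $1$. Letting $\omega\to\infty$ in \eqref{eq:final} gives $N(p)=(\Phi(\beta)+o(1))p^2Q$, as required.
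\end{proof}

\end{document}
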